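# Sharp decay for wave–heat systems with an arbitrary Coleman–Gurtin kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dell'Oro, Paunonen and Seifert proved that classical solutions of the one-dimensional wave–heat system with Coleman–Gurtin law decay like $t^{-2}$ when the memory kernel satisfies an exponential decay condition. We remove this condition. For every kernel and every doubling rate, we give necessary and sufficient conditions for decay at that rate, in any dimension and with bounded measurable coefficients. For the original system, the physical components of all classical solutions decay uniformly like $t^{-2}$ if and only if $g(t)=O(t^{-4})$. For bounded histories the threshold is $g(t)=O(t^{-2})$. In higher dimensions, under boundary observability, $t^{-2}$ is replaced by $t^{-1}$, which we show to be optimal when $d\ge3$.

## 1. Introduction and results

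Let a bounded domain $\Omega\subset\mathbb R^d$ be divided into open sets $\Omega_1,\Omega_2$ by an interface $\Gamma$ of measure zero. We study

$$
\begin{aligned}
&\rho u_{tt}=\operatorname{div}(a\nabla u)&&\text{in }\Omega_1,\\
&\rho w_t=\operatorname{div}(a\nabla\phi),\qquad \phi=w+\int_0^\infty g(s)w(t-s)\,ds&&\text{in }\Omega_2,\\
&u_t=w,\qquad a\nabla u\cdot\nu=a\nabla\phi\cdot\nu&&\text{on }\Gamma,
\end{aligned}
$$

with Dirichlet conditions on $\partial\Omega$. The scalar $\rho$ and the real symmetric matrix $a$ are measurable, bounded and uniformly positive. A *kernel* is a function

$$g(t)=\int_t^\infty\mu(s)\,ds,\qquad \kappa:=g(0)<\infty,\qquad 0<\gamma:=\int_0^\infty g<\infty,$$

where $\mu\ge0$ is nonincreasing. We take $\mu$ right-continuous.

### 1.1 Previous results

Rates below refer to norms, so energies decay like their squares.

The system with $d=1$ and $a=\rho=1$ was introduced by Zhang [Zh]. Dell'Oro, Paunonen and Seifert [DPS] proved the optimal rate $t^{-2}$ under the condition

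$$\mu(t+s)\le Ce^{-\delta t}\mu(s)\qquad(t\ge0,\ s>0)\tag{Exp}$$

for some $C,\delta>0$. A degenerate wave part is treated in [AFI].

Slowly decaying kernels have been studied for other systems. For viscoelasticity, [CP, CDP] bound the energy from below by the kernel and by the translation of the history. Bomisso [Bo] obtains sharp rates for abstract systems under a multiplier hypothesis that gives decay without loss of derivatives. The wave–heat system does lose derivatives. See also [TS] for completely monotone kernels.

Without memory, the following is known.

- For constant coefficients and $d=1$, the optimal rate is $t^{-2}$ [ZZ, BPS].
- For constant coefficients in higher dimensions, Duyckaerts [Du] obtained $t^{-1+\varepsilon}$ and Avalos, Lasiecka and Triggiani [ALT] obtained $t^{-1}$, under geometric hypotheses. Burq and Sun [BS] treat the related Kelvin–Voigt problem.
- For bounded measurable, strictly accretive heat coefficients, Heymoß [He] obtained $t^{-1/2}$ when $d=1$ or under geometric control, and $1/\log t$ in general.

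### 1.2 Setting

Put $H=L^2(\Omega,\rho)$, $V=H^1_0(\Omega)$ and $D_jy=a^{1/2}\nabla y|_{\Omega_j}$. We use the norm $\|y\|_V^2=\|D_1y\|^2+\|D_2y\|^2$ and the triple $V\subset H\subset V'$. Our only standing geometric assumption is

$$U:=D_1V\text{ and }Y:=D_2V\text{ are closed in }L^2,\qquad Y_0:=D_2(\ker D_1)\ne Y.\tag{Geo}$$

By Poincaré's inequality and extension across $\Gamma$, it holds in these two cases:

- **(I)** $\Omega_1=(-1,0)$ and $\Omega_2=(0,1)$.
- **(II)** $d\ge2$, the sets $\Omega,\Omega_1,\Omega_2$ are smooth and connected, $\Gamma$ is a compact smooth hypersurface inside $\Omega$, and $\partial\Omega_2\cap\partial\Omega\neq\emptyset$.

The *physical state* is $x=(p,y)\in X:=U\times H$, where $p=a^{1/2}\nabla u$, and $y$ equals $u_t$ on $\Omega_1$ and $w$ on $\Omega_2$. For $x\in U\times V$ and $f\in Y$ put

$$Qx=D_2y,\qquad L(x,f)=\big(D_1y,\ -D_1^*p-D_2^*(D_2y+f)\big)\in U\times V'.$$

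The memoryless generator is $Ax=L(x,0)$, defined when this belongs to $X$. It is invertible and generates a contraction semigroup $S_0$ (Section 2). Set

$$m(t)=\|S_0(t)A^{-1}\|.$$

Let $\mathcal M=L^2_\mu(0,\infty;Y)$ and $J\eta=\int_0^\infty\mu(s)\eta(s)\,ds$. Right translation is a contraction semigroup $R$ on $\mathcal M$. Its generator is $T\eta=-\eta'$, with domain $\{\eta\in\mathcal M:\eta'\in\mathcal M,\ \eta(0)=0\}$. The system with memory is governed by the operator

$$\mathbb A(x,\eta)=\big(L(x,J\eta),\ T\eta+Qx\big)$$

on $X\times\mathcal M$, defined when $x\in U\times V$, $\eta\in D(T)$ and $L(x,J\eta)\in X$. It generates a contraction semigroup $S$, and we write $z(t)=(x(t),\eta^t)=S(t)z_0$. In case (I) with $a=\rho=1$ this is the semigroup of [DPS], once $u$ and $\eta$ are identified with their spatial derivatives.

Let $\mathcal D=D(\mathbb A)$ with the graph norm. Let $\mathcal D_b$ consist of those $z_0=(x_0,\eta_0)\in\mathcal D$ whose history $\eta_0$ is bounded, with norm $\|z_0\|_{\mathcal D}+\|\eta_0\|_\infty$.

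### 1.3 New results

A *rate* is a nonincreasing function $r:[0,\infty)\to(0,\infty)$ with $r(t)\to0$ and $r(t)\le C_r\,r(2t)$. Constants in $\lesssim$ do not depend on time or on the data.

**Theorem 1.** *Assume (Geo). For every kernel $g$ and every rate $r$:*

- **(a)** $\|x(t)\|\lesssim r(t)\|z_0\|_{\mathcal D_b}$ *on $\mathcal D_b$ if and only if $m+g\lesssim r$.*
- **(b)** $\|x(t)\|\lesssim r(t)\|z_0\|_{\mathcal D}$ *on $\mathcal D$ if and only if $m+\sqrt g\lesssim r$.*
- **(c)** $\|z(t)\|\lesssim r(t)\|z_0\|_{\mathcal D_b}$ *on $\mathcal D_b$ if and only if $m+\sqrt g\lesssim r$.*
- **(d)** $\|z(t)\|\lesssim r(t)\|z_0\|_{\mathcal D}$ *on $\mathcal D$ if and only if $m\lesssim r$ and (Exp) holds.*

*When the estimate in (b) or (d) holds, its left-hand side is $o(r(t))$ for each $z_0\in\mathcal D$.*

To compute $m$ in case (II), we use the condition

$$s\|\psi\|\lesssim\|(\Delta+s^2)\psi\|+\|\partial_\nu\psi\|_{L^2(\Gamma)}\qquad(\psi\in H^2\cap H^1_0(\Omega_1),\ s\ge1).\tag{Obs}$$

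This is the resolvent form of exact observability of the Dirichlet wave equation from $\Gamma$ [Mi], so it holds under the geometric control condition of [BLR]. By Rellich's identity it always holds when $\Gamma=\partial\Omega_1$.

**Theorem 2.** *The following hold for $t\ge2$.*

1. *In case (I), if $a\rho$ has bounded variation on $(-1,0)$, then $m(t)\asymp t^{-2}$.*
2. *In case (II), let $a=I$ and $\rho=1$ on $\Omega_1$. Then $m(t)\gtrsim t^{-1}$ if $d\ge3$, and $m(t)\gtrsim(t\log t)^{-1}$ if $d=2$. Under (Obs), $m(t)\lesssim t^{-1}$.*

No regularity of $a$ or $\rho$ is needed on the heat side. Since $tg(t)\le\gamma$, the two theorems give these necessary and sufficient conditions.

| Quantity and data | Rate $t^{-2}$ in Theorem 2(1) | Rate $t^{-1}$ in Theorem 2(2), with (Obs) |
|---|---|---|
| $x(t)$ on $\mathcal D_b$ | $g=O(t^{-2})$ | every kernel |
| $x(t)$ on $\mathcal D$ | $g=O(t^{-4})$ | $g=O(t^{-2})$ |
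| $z(t)$ on $\mathcal D_b$ | $g=O(t^{-4})$ | $g=O(t^{-2})$ |
| $z(t)$ on $\mathcal D$ | (Exp) | (Exp) |

The decay theorem of [DPS] is the sufficiency of (Exp) in the last row, for $d=1$ and constant coefficients. For that system with $g\asymp t^{-\beta}$, $\beta>1$, the best exponent is $\min(2,\beta)$ in (a) and $\min(2,\beta/2)$ in (b) and (c). For symmetric coefficients in the geometries (I) and (II), Theorem 2 also improves the rate $t^{-1/2}$ of [He] to $t^{-2}$ and $t^{-1}$. The logarithmic gap for $d=2$ is left open.

The proof of Theorem 1 works in the time domain, because the Laplace transform of $g$ need not be smooth on the imaginary axis. We subtract the equilibrium determined by the current memory flux. We then estimate the time derivative of that flux by passivity and Widman's hole-filling device. Splitting the memory at an age proportional to $t$ is also used in [Bo].

We use two results on a contraction semigroup $S_0$ on a Hilbert space whose generator has no imaginary spectrum. First, $m(t)\to0$ [BD]. Second, if $\|(is-A)^{-1}\|=O(|s|^\alpha)$ with $\alpha>0$, then $m(t)=O(t^{-1/\alpha})$ [BT].

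## 2. Preliminaries

Convolutions are taken over $[0,t]$, and $\|\cdot\|_2$ is the norm of $L^2(0,\infty;Y)$.

### 2.1 Generation and equilibria

If $L(x,f)\in X$, then

$$\operatorname{Re}\langle L(x,f),x\rangle=-\|Qx\|^2-\operatorname{Re}\langle f,Qx\rangle.\tag{1}$$

Hence $\operatorname{Re}\langle\mathbb Az,z\rangle\le-\|Qx\|^2$. To solve $(1-\mathbb A)z=(\hat p,\hat y,\hat\eta)$, substitute

$$p=D_1y+\hat p,\qquad \eta=(1-e^{-s})D_2y+(1-T)^{-1}\hat\eta.$$

What remains is an equation for $y$ with the coercive operator $1+D_1^*D_1+cD_2^*D_2:V\to V'$, where $c\ge1$. By Lax–Milgram and Lumer–Phillips, $\mathbb A$ generates a contraction semigroup. The same argument applies to $A$.

The space $Y_0$ is closed, since $D_2$ is isometric on $\ker D_1$. Let $\Pi$ be the orthogonal projection of $Y$ onto $Y_0$.

**Lemma 3.** *For $F\in X$ and $f\in Y$, the equation $L(x,f)=F$ has a unique solution $x=A^{-1}F+Ef$ in $U\times V$, depending boundedly on $(F,f)$. Moreover $QE=-\Pi$, and $\Lambda:=QA^{-1}:X\to Y$ is bounded.*

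*Proof.* The equation $D_1y=F_1$ determines $y$ modulo $\ker D_1$. Testing the second equation on $\ker D_1$ determines the remaining component by the Riesz theorem. The functional $F_2+D_2^*(D_2y+f)$ then annihilates $\ker D_1$. As $D_1:V\to U$ is onto, this functional equals $-D_1^*p$ for a unique $p\in U$. Each step is bounded. If $F=0$, then $D_2y\in Y_0$ and $D_2y+f\perp Y_0$, so $D_2y=-\Pi f$. ∎

### 2.2 Classical solutions

For $z_0\in\mathcal D$ put $q=Qx$, $f(t)=J\eta^t$ and $\tilde x=x-Ef$. The functions $x,f,\tilde x$ are $C^1$, and Lemma 3 gives

$$\tilde x=A^{-1}x',\qquad q=\Lambda x'-\Pi f,\qquad \tilde x'=A\tilde x-Ef'.\tag{2}$$

Dissipativity gives

$$2\int_\sigma^t\|q\|^2\le\|z(\sigma)\|^2-\|z(t)\|^2,\qquad \|x'(t)\|\le\|\mathbb Az_0\|.\tag{3}$$

Duhamel's formula for the history reads

$$\eta^t(s)=(R(h)\eta^{t-h})(s)+\int_{t-\min(s,h)}^tq\qquad(0\le h\le t).\tag{4}$$

Taking $h=t$ and writing $f_0(t)=JR(t)\eta_0$, we get

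$$f=g*q+f_0,\qquad f'=\kappa q-\mu*q+f_0'.\tag{5}$$

The initial history contributes as follows:

$$\|f_0(t)\|\le\sqrt{g(t)}\,\|R(t)\eta_0\|,\qquad \|f_0'\|_{L^2(t,\infty)}\le\sqrt{\mu(t)}\,\|R(t)\eta_0\|.\tag{6}$$

The first bound is Cauchy–Schwarz. For the second, Fubini's theorem gives

$$f_0'(\tau)=-\int_0^\infty\mu(\tau+s)\eta_0'(s)\,ds=-\int_{(\tau,\infty)}\eta_0(\sigma-\tau)\,|d\mu|(\sigma).$$

For $\tau\ge t$ it follows that

$$\|f_0'(\tau)\|^2\le\mu(t)\int_{(\tau,\infty)}\|\eta_0(\sigma-\tau)\|^2\,|d\mu|(\sigma).$$

Integration over $\tau>t$ proves the second bound.

Applying the first bound in (6) to $\eta_0$ and $T\eta_0$, and using (3) and (5), we obtain

$$\|q\|_2+\|f\|_2+\|f'\|_2+\|f_0'\|_2\lesssim\|z_0\|_{\mathcal D}.\tag{7}$$

Here $\|T\eta_0\|\lesssim\|z_0\|_{\mathcal D}$ because $\|Qx_0\|^2\le\|\mathbb Az_0\|\|z_0\|$.

### 2.3 Properties of the kernel

Monotonicity gives $tg(t)\le\gamma$ and $t\mu(t)\le2g(t/2)$. Integration by parts gives, for $0\le t_1\le t_2\le t$ and $\varphi\in C^1$,

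$$\Big\|\int_{t_1}^{t_2}g(t-s)\varphi'(s)\,ds\Big\|\le2g(t-t_2)\sup_{[t_1,t_2]}\|\varphi\|.\tag{8}$$

As observed in [DPS], monotonicity of $\mu$ implies that the Laplace transform satisfies

$$\operatorname{Re}\hat g(is)=s^{-1}\int_0^\infty\mu(\tau)\sin(s\tau)\,d\tau\ge0.$$

By Plancherel's theorem, $\operatorname{Re}\langle g*\varphi,\varphi\rangle_{L^2}\ge0$.

By the minimum principle, $1+\hat g$ has no zero in the closed right half-plane. The Paley–Wiener theorem [GLS, Ch. 2, Thm. 4.1] therefore gives $k\in L^1(0,\infty)$ with $k+g*k=g$. The equation $\varphi+g*\Pi\varphi=\chi$ has the unique solution $\varphi=\chi-k*\Pi\chi$, so

$$\sup_{[0,t]}\|\varphi\|\lesssim\sup_{[0,t]}\|\varphi+g*\Pi\varphi\|\qquad(0<t\le\infty).\tag{9}$$

### 2.4 Passivity of the memoryless system

For $\varphi\in C_c^\infty((0,\infty);Y)$, the function

$$\xi(t)=-\int_0^tS_0(t-\tau)E\varphi(\tau)\,d\tau$$

is smooth with values in $D(A)$. Define $\Phi\varphi=A\xi=\xi'+E\varphi$ and $K\varphi=-Q\Phi\varphi$. Then $(\Phi\varphi)'=L(\Phi\varphi,\varphi)$, so (1) gives

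$$\tfrac12\|\Phi\varphi(t)\|^2+\int_0^t\|K\varphi\|^2=\operatorname{Re}\int_0^t\langle\varphi,K\varphi\rangle.$$

Both $\|\Phi\varphi(t)\|$ and $\|K\varphi\|_{L^2(0,t)}$ are therefore at most $\|\varphi\|_{L^2(0,t)}$. So $\Phi$ and $K$ extend to causal operators on $L^2(0,\infty;Y)$ with the same bounds. The following identities persist by continuity:

$$\xi=A^{-1}\Phi\varphi,\qquad 1*K\varphi=-\Lambda\Phi\varphi+1*\Pi\varphi.\tag{10}$$

If $\chi=\varphi+g*K\varphi$, then

$$\|K\varphi\|_2^2\le\operatorname{Re}\langle\varphi,K\varphi\rangle\le\operatorname{Re}\langle\chi,K\varphi\rangle.$$

Thus $\|K\varphi\|_2\le\|\chi\|_2$, and

$$\|\varphi\|_2\le(1+\gamma)\|\varphi+g*K\varphi\|_2.\tag{11}$$

For a classical solution write $\varphi_\sigma=\mathbf 1_{[\sigma,\infty)}f'$ and $e(\sigma)=\|\varphi_\sigma\|_2$. By (2) and (10), for $t\ge\sigma$,

$$\tilde x(t)=S_0(t-\sigma)\tilde x(\sigma)+A^{-1}\Phi\varphi_\sigma(t),\tag{12}$$

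$$q(t)=QS_0(t-\sigma)\tilde x(\sigma)-\Pi f(\sigma)-(1*K\varphi_\sigma)(t).\tag{13}$$

### 2.5 An iteration lemma

**Lemma 4.** *Let $r$ be a rate and let $n\ge0$ be a bounded function. Each of the following implies $n\lesssim r$.*

1. *For every $\varepsilon>0$ there are $C_\varepsilon,t_\varepsilon$ such that $n(t)\le\varepsilon n(t/4)+C_\varepsilon r(t)$ for $t\ge t_\varepsilon$.*
2. *There is $\theta\in(0,1)$ such that $n(t)\le\theta n(t-h)+Cr(h)$ for $2\le h\le t/2$.*

*The resulting constant depends only on $r$, $\sup n$ and the constants in the hypothesis.*

*Proof.* In the first case take $\varepsilon=\frac12C_r^{-2}$. Then $(n/r)(t)\le\frac12(n/r)(t/4)+C_\varepsilon$ for $t\ge t_\varepsilon$, and induction bounds $n/r$.

In the second case fix $j\ge3$ and iterate $j$ times with $h=3t/(4j)$. For $t\ge3j$ this gives $n(t)\le\theta^jn(t/4)+C_jr(t)$, so the first case applies. ∎

Note that $r^2$ is a rate whenever $r$ is.

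## 3. Sufficiency in Theorem 1

Consider solutions that satisfy

$$\|z_0\|_{\mathcal D}\lesssim1,\qquad g(t)\Big(1+\int_0^t\|f_0\|\Big)+\|f_0(t)\|+\|f_0'\|_{L^2(t,\infty)}\lesssim r(t).\tag{H}$$

By (6), (7) and the bound $\mu(t)\le g(t/2)$ for $t\ge2$, this holds in two situations.

- If $g\lesssim r$, it holds on the unit ball of $\mathcal D_b$, where $\|R(t)\eta_0\|\le\sqrt{g(t)}$.
- If $\sqrt g\lesssim r$, it holds on the unit ball of $\mathcal D$. Here $\|R(t)\eta_0\|\le1$ and $g(t)\int_0^t\sqrt g\le g(t)\sqrt{\gamma t}\le\gamma\sqrt{g(t)}$.

**Lemma 5.** *Assume (H), and suppose that $\|S_0(h/2)\tilde x(\sigma)\|\lesssim r(h)$ for $2\le h\le\sigma$. Then $e\lesssim r$.*

*Proof.* Fix such $h$ and $\sigma$. Put $t=\sigma+h$ and $b(\tau)=QS_0(\tau)\tilde x(\sigma)$. By (1),

$$\|b\|_2\lesssim1,\qquad \|b\|_{L^2(h/2,\infty)}\le\|S_0(h/2)\tilde x(\sigma)\|\lesssim r(h).$$

Insert (13) into (5). For $\tau>\sigma$ we obtain $f'+g*K\varphi_\sigma=\chi$, where

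$$\chi(\tau)=(\kappa b-\mu*b)(\tau-\sigma)-g(\tau-\sigma)\Pi f(\sigma)-\big(\mu*(\mathbf 1_{[0,\sigma]}q)\big)(\tau)+f_0'(\tau).$$

We estimate these four terms in $L^2(t,\infty)$.

- Splitting $\mu$ at $h/2$ bounds the first by $2\kappa\|b\|_{L^2(h/2,\infty)}+g(h/2)\|b\|_2\lesssim r(h)$.
- The square of the second is at most $\gamma g(h)\|f(\sigma)\|^2\le2\gamma g(h)\|f\|_2\,e(\sigma)$.
- The third is at most $g(h)\|q\|_2$.
- The fourth is $\lesssim r(h)$ by (H).

Thus $\|\chi\|^2_{L^2(t,\infty)}\lesssim r(h)^2+r(h)e(\sigma)$. By causality,

$$\varphi_t+g*K\varphi_t=\mathbf 1_{[t,\infty)}\big(\chi-g*K(\varphi_\sigma-\varphi_t)\big).$$

Since $\|\varphi_\sigma-\varphi_t\|_2^2=e(\sigma)^2-e(t)^2$, estimate (11) and Young's inequality give

$$e(t)^2\le C\big(e(\sigma)^2-e(t)^2\big)+\tfrac12e(\sigma)^2+C'r(h)^2.$$

Apply Lemma 4(2) to $e^2$ and $r^2$, with $\theta=(C+\frac12)/(C+1)$. ∎

**Lemma 6.** *Assume (H). Then*

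$$\|(1*f)(t)\|+\|(1*q)(t)\|\lesssim1+\int_0^t\|f_0\|.\tag{14}$$

*If in addition either $\|x\|\lesssim r$ or $\|\tilde x\|+e\lesssim r$, then $\|f\|\lesssim r$.*

*Proof.* By (2) and (5),

$$f+g*\Pi f=g*\Lambda x'+f_0=:\chi.$$

Integrate this equation in time. Since $1*\chi=g*\Lambda(x-x_0)+1*f_0$, estimate (9) bounds $1*f$ as in (14). The identity $1*q=\Lambda(x-x_0)-1*\Pi f$ gives the other bound.

Next we show that $\|\chi\|\lesssim r$. By (8), the interval $[0,t/2]$ contributes $O(g(t/2))$ to $(g*\Lambda x')(t)$. The interval $[t/2,t]$ contributes $O(\sup_{[t/2,t]}\|x\|)$. Writing $x'=\tilde x'+Ef'$ and using $g\in L^2$, the latter contribution is also

$$O\Big(\sup_{[t/2,t]}\|\tilde x\|+e(t/2)\Big).$$

So either hypothesis gives $\|\chi\|\lesssim r$.

Put $n(t)=\sup_{\tau\ge t}\|f(\tau)\|$, so that $n\lesssim1$. Fix $t$, and let $\omega$ be $0$ on $[0,t/2]$, $1$ on $[t,\infty)$, and affine in between. Then

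$$\big(\omega f+g*\Pi(\omega f)\big)(\tau)=\omega(\tau)\chi(\tau)-\int_0^\tau g(\tau-s)\big(\omega(\tau)-\omega(s)\big)\Pi f(s)\,ds.$$

The right side vanishes for $\tau\le t/2$. For $\tau>t/2$, estimates (8), (14) and (H) bound the integral over $s<t/4$ by

$$2g(t/4)\sup_{[0,t/4]}\|1*f\|\lesssim r(t).$$

The integral over $s>t/4$ is at most $\varepsilon(t)n(t/4)$, where

$$\varepsilon(t)=\int_0^\infty g(s)\min(1,2s/t)\,ds\longrightarrow0.$$

Now (9) gives $n(t)\lesssim\varepsilon(t)n(t/4)+r(t)$, and Lemma 4(1) applies. ∎

**Parts (a) and (b).** Take $z_0$ in the relevant unit ball, so that (H) holds. By (2) and (3),

$$\|S_0(h/2)\tilde x(\sigma)\|\le m(h/2)\lesssim r(h).$$

Lemma 5 gives $e\lesssim r$. Formula (12) with $\sigma=t/2$ gives $\|\tilde x\|\lesssim r$, and Lemma 6 gives $\|f\|\lesssim r$. Hence $\|x\|=\|\tilde x+Ef\|\lesssim r$.

**Parts (c) and (d).** Under (Exp) the kernel decays exponentially, and every rate dominates a negative power of $1+t$. So in both cases (b) gives $\|x\|\lesssim r$ on the relevant unit ball. Since $\int_0^\infty s\mu(s)\,ds=\gamma$, formula (4) yields

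$$\|\eta^t\|\le\|R(h)\eta^{t-h}\|+\sqrt\gamma\,\|q\|_{L^2(t-h,t)}.\tag{15}$$

Combining this with (3), we get

$$(1+\gamma)\|z(t)\|^2\le\gamma\|z(t-h)\|^2+\|x(t)\|^2+2\|R(h)\eta^{t-h}\|^2.$$

In (d), the last term is $O(e^{-\delta h})$ by (Exp). In (c), we have $\int_0^\infty\|f_0\|\le\gamma$, so (4) and (14) give $\sup_\tau\|\eta^\tau\|_\infty\lesssim1$. The last term is then $O(g(h))$. In both cases Lemma 4(2) gives $\|z\|^2\lesssim r^2$.

**The little-o statement.** Suppose that the estimate in (b) or (d) holds. Then $x(t)\to0$ for classical solutions. The semigroup $R$ tends strongly to zero by dominated convergence. So (15), with $t-h$ fixed and large, shows that $\eta^t\to0$.

By density, $S$ tends strongly to zero. Hence $\|S(t/2)z_0\|_{\mathcal D}\to0$ for $z_0\in\mathcal D$. Apply the estimate at time $t/2$ to the datum $S(t/2)z_0$.

## 4. Necessity in Theorem 1

Each of the four estimates implies

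$$\|x(t)\|\lesssim r(t)\|Ax_0\|\qquad\text{for }z_0=(x_0,0),\ x_0\in D(A).\tag{16}$$

We first show that (16) forces $g+m\lesssim r$.

Fix a unit vector $\zeta\in Y\ominus Y_0$ and choose $y_\zeta\in V$ with $D_2y_\zeta=\zeta$. For a classical solution put $\alpha(t)=\langle\Lambda x(t),\zeta\rangle$. By (2) and (5),

$$\alpha'=\langle q,\zeta\rangle,\qquad\langle f,\zeta\rangle=g*\alpha'+\langle f_0,\zeta\rangle.\tag{17}$$

For any $b\in Y$, testing $L(Eb,b)=0$ with $y_\zeta$ gives $|\langle b,\zeta\rangle|\lesssim\|Eb\|$. Integrating $Ef=x-A^{-1}x'$ therefore gives

$$\Big|\int_{t-1}^t\langle f,\zeta\rangle\Big|\lesssim\sup_{[t-1,t]}\|x\|.\tag{18}$$

**Step 1: $g\lesssim r$.** The velocity component of $A^{-1}(D_1y_\zeta,0)$ lies in $y_\zeta+\ker D_1$, so $\langle\Lambda(D_1y_\zeta,0),\zeta\rangle=1$. By density we can fix $x_0\in D(A)$ with $\alpha(0)=1$. Take $\eta_0=0$. Then $|\alpha|\lesssim r$ and

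$$\langle f,\zeta\rangle=\kappa\alpha-\mu*\alpha-g.$$

For $t\ge4$ and $\tau\in[t-1,t]$,

$$|(\mu*\alpha)(\tau)|\le\mu(t/2)\int_0^{t/4}|\alpha|+\kappa\sup_{s\ge t/4}|\alpha(s)|\le\varepsilon(t)g(t/4)+Cr(t),$$

where $\varepsilon(t)=\frac4t\int_0^{t/4}|\alpha|\to0$. By (18), $g(t)\le\varepsilon(t)g(t/4)+Cr(t)$. Lemma 4(1) gives $g\lesssim r$.

**Step 2: $m(t)\to0$.** For real $s\ne0$, eliminating $p$ from $(is-A)x=F$ gives

$$(D_1^*D_1+isD_2^*D_2-s^2)y=isF_2-D_1^*F_1.\tag{19}$$

The operator $D_1^*D_1+isD_2^*D_2:V\to V'$ is invertible by Lax–Milgram, and the embedding $V\subset H$ is compact. By the Fredholm alternative and Lemma 3, every imaginary spectral point of $A$ is a nonzero eigenvalue.

A corresponding eigenvector $x$ has $Qx=0$ by (1). Then $e^{ist}(x,0)$ solves the system with memory, contradicting (16). So $A$ has no imaginary spectrum, and $m(t)\to0$ by [BD].

**Step 3: $m\lesssim r$.** Let $\eta_0=0$ and $\|Ax_0\|\le1$. Condition (H) holds by Step 1. By (16) and Lemma 6 we have $\|f\|\lesssim r$, hence $\|\tilde x\|\lesssim r$. Lemma 5 now gives $e\lesssim r$.

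Since $\tilde x(0)=x_0$, two applications of (12) give

$$\tilde x(2t)=S_0(2t)x_0+S_0(t)A^{-1}\Phi\varphi_0(t)+A^{-1}\Phi\varphi_t(2t).$$

By (3) and (5), $\|\varphi_0\|_2\le2\kappa\|x_0\|$, a bound in the energy norm of $x_0$. Hence

$$\|S_0(2t)x_0\|\le Cr(t)+2\kappa\,m(t)\|x_0\|.$$

Choose $x_0=S_0(2t)A^{-1}F$ and take the supremum over $\|F\|\le1$. This gives

$$m(4t)\le Cr(t)+2\kappa\,m(2t)\,m(t).$$

Step 2 and Lemma 4(1) yield $m\lesssim r$, which completes (a).

**Step 4: part (c).** For the solution of Step 1, $\eta^t(s)=\int_0^tq$ when $s>t$. Thus $\|z(t)\|^2\ge g(t)|\alpha(t)-1|^2$. Since $\alpha(t)\to0$, we get $g\lesssim r^2$. This is the mechanism of [CP].

**Step 5: part (b).** For $\sigma>0$ put

$$\eta_\sigma(s)=\min\{1,(s-\sigma)_+\}\,\zeta,\qquad z_\sigma=(EJ\eta_\sigma,\eta_\sigma).$$

Since $\Pi\zeta=0$, we have $\mathbb Az_\sigma=(0,-\mathbf 1_{[\sigma,\sigma+1]}\zeta)$. Therefore

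$$\|\mathbb Az_\sigma\|^2=g(\sigma)-g(\sigma+1),\qquad g(\sigma+1)\le\|z_\sigma\|^2\lesssim g(\sigma).\tag{20}$$

If the estimate in (b) holds, the solution starting at $z_\sigma$ satisfies $\|x(\tau)\|\lesssim r(\tau)\sqrt{g(\sigma)}$. The function $g*\alpha'$ obeys the same bound, by Step 1 and (8) on $[0,\tau/2]$ and $[\tau/2,\tau]$. On the other hand, $\langle f_0(\tau),\zeta\rangle\ge g(\tau+\sigma+1)$.

Using (17) and (18) with $t=\sigma\ge2$, we obtain, for every $\varepsilon>0$,

$$g(4\sigma)\le Cr(\sigma)\sqrt{g(\sigma)}\le\varepsilon g(\sigma)+C_\varepsilon r(\sigma)^2.$$

Lemma 4(1) gives $g\lesssim r^2$.

**Step 6: part (d).** We have $\|z_0\|\le\|S(t)z_0\|+t\|\mathbb Az_0\|$. For one large $t$, the estimate in (d) therefore gives $\|z_0\|\lesssim\|\mathbb Az_0\|$ on $\mathcal D$. By (20),

$$g(\sigma+1)\le C\big(g(\sigma)-g(\sigma+1)\big).$$

It follows that $g(\sigma+1)\le\theta g(\sigma)$ with $\theta=C/(C+1)$, and that $g(\sigma)\le(C+1)\mu(\sigma)$. For integers $j\ge0$ we conclude that

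$$\mu(\sigma+j+1)\le g(\sigma+j)\le(C+1)\theta^j\mu(\sigma).$$

As $\mu$ is nonincreasing, this gives (Exp). Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

The operator $A$ has no imaginary spectrum. By the Fredholm argument in Step 2, it suffices to exclude eigenvalues $is\ne0$. An eigenvector has $D_2y=0$, and the equation on $\Omega_2$ then gives $y=0$ there. In case (I), the wave part has zero Cauchy data at $0$ and so vanishes. In case (II), $(\Delta+s^2)y=0$ in $\Omega$, so $y=0$ by analyticity.

By complex conjugation it suffices to consider $s\ge1$. Let $x=(p,y)=(is-A)^{-1}F$, and write $v=y|_{\Omega_1}$, $w=y|_{\Omega_2}$ and $q=Qx$. By Poincaré's inequality and (1),

$$\|w\|_{H^1}^2\lesssim\|q\|^2\le\|x\|\|F\|.\tag{21}$$

For lower bounds we use the implication

$$\|(is-A)^{-1}\|>2t\ge2\quad\Longrightarrow\quad m(t)\ge\frac1{2(s+1)}.\tag{22}$$

Indeed, there is a unit vector $x\in D(A)$ with $\|(is-A)x\|\le1/(2t)$. It satisfies $\|S_0(t)x-e^{ist}x\|\le\frac12$ and $\|Ax\|\le s+1$.

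### 5.1 Dimension one

Let $N=a^{1/2}p$ on $(-1,0)$ and $N=aw'$ on $(0,1)$. Then $N\in H^1(-1,1)$, and

$$N'=\rho(isy-F_2)\ \text{ on }(-1,1),\qquad v'=isN/a-a^{-1/2}F_1\ \text{ on }(-1,0).\tag{23}$$

*Heat side.* Put $\Theta=s\|w\|+\sqrt s\,\|q\|+\|F\|$. The inequality $|h(0)|^2\lesssim\|h\|_{L^2}\|h\|_{H^1}$ on $(0,1)$ gives

$$|N(0)|^2+s|w(0)|^2\lesssim\|q\|\Theta.$$

Multiply the first equation in (23) by $\bar w$, integrate over $(0,1)$, and take imaginary parts. This gives

$$s\|w\|^2\lesssim|N(0)w(0)|+\|F\|\|w\|.$$

Hence $s^2\|w\|^2\lesssim(\sqrt s\,\|q\|+\|F\|)\Theta$, and so $\Theta\lesssim\sqrt s\,\|q\|+\|F\|$. We conclude that

$$|N(0)|^2+s|w(0)|^2\lesssim\sqrt s\,\|q\|^2+\|F\|^2.\tag{24}$$

*Wave side.* Choose smooth functions $c_n\to a\rho$ in $L^1(-1,0)$ with uniform positive upper and lower bounds and uniformly bounded variation. Put $\mathcal E_n=c_n|v|^2+|N|^2$. The terms of order $s$ in $\mathcal E_n'$ cancel up to the error $c_n-a\rho$, so (23) gives

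$$|\mathcal E_n'|\lesssim(1+|c_n'|)\mathcal E_n+|F|^2+s|c_n-a\rho||vN|.$$

Apply Gronwall's inequality and let $n\to\infty$. We obtain

$$\max_{[-1,0]}\big(|v|^2+|N|^2\big)\lesssim\min_{[-1,0]}\big(|v|^2+|N|^2\big)+\|F\|^2.\tag{25}$$

Since $v(0)=w(0)$, estimates (21), (24) and (25) give $\|x\|^2\lesssim\sqrt s\,\|x\|\|F\|+\|F\|^2$. Thus $\|(is-A)^{-1}\|\lesssim\sqrt s$, and [BT] gives $m(t)\lesssim t^{-2}$.

*Lower bound.* Let $\psi$ be the $j$th real Dirichlet eigenfunction of $-(a\psi')'=s^2\rho\psi$ on $(-1,0)$, normalized by $\int\rho\psi^2=1$. The min–max principle gives $s=s_j\asymp j$. The pair $(\psi,a\psi'/(is))$ solves the homogeneous form of (23) on $(-1,0)$, so (25) gives $|(a\psi')(0)|\lesssim s$.

Take $F=(0,\psi)$, with $\psi$ extended by zero. Testing (19) with $\psi$ gives $w(0)(a\psi')(0)=is$, so $|w(0)|\gtrsim1$. For large $j$, (24) and (21) yield

$$\|x\|\ge\|q\|^2\gtrsim\sqrt{s_j}.$$

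Apply (22) with $j=\lceil Ct^2\rceil$ and $C$ large to obtain $m(t)\gtrsim t^{-2}$.

### 5.2 Higher dimensions: upper bound

Write $P=\Delta+s^2$ and $\|\varphi\|_s=\|\nabla\varphi\|+s\|\varphi\|$, adding the domain as a subscript when needed. We use two standard facts. First, Rellich's identity gives

$$\|\partial_\nu\varphi\|_{L^2(\Gamma)}\lesssim\|\varphi\|_s+\|P\varphi\|\qquad(\varphi\in H^2\cap H^1_0(\Omega_1)).\tag{26}$$

Second, every $h\in H^{1/2}(\Gamma)$ has an extension $\ell\in V$ with

$$\|\ell\|_s\lesssim\|h\|_{H^{1/2}(\Gamma)}+\sqrt s\,\|h\|_{L^2(\Gamma)}.\tag{27}$$

In flattened local coordinates, one obtains $\ell$ by multiplying $\hat h(\xi)$ by $\exp(-|\tau|\sqrt{s^2+|\xi|^2})$, where $\tau$ is the normal variable.

Put $B(v,\varphi)=\int_{\Omega_1}(\nabla v\cdot\nabla\bar\varphi-s^2v\bar\varphi)$. By (19) and (21),

$$|B(v,\varphi)|\lesssim\|F\|\|\varphi\|_{s,\Omega}+s\|q\|\|\varphi\|_{s,\Omega_2}\qquad(\varphi\in V).\tag{28}$$

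Set $M=\|F\|+\sqrt s\,\|q\|$. Let $\ell$ extend $w|_\Gamma$ as in (27), so that $\|\ell\|_s\lesssim M$. Then $v-\ell\in H^1_0(\Omega_1)$, and

$$|B(v-\ell,\varphi)|\lesssim M\|\varphi\|_s\qquad(\varphi\in H^1_0(\Omega_1)).$$

Expand $v-\ell=\sum c_j\psi_j$ in real orthonormal Dirichlet eigenfunctions of $\Omega_1$, with $-\Delta\psi_j=s_j^2\psi_j$. The last inequality gives $\sum(s_j-s)^2|c_j|^2\lesssim M^2$.

For $\delta\in(0,1)$ write $v-\ell=\psi+v_1$, where $\psi$ collects the terms with $|s_j-s|\le\delta$. Then

$$\|v_1\|_s\lesssim sM/\delta,\qquad\|P\psi\|\le3\delta s\|\psi\|.$$

Let $Z$ be a smooth vector field on $\overline{\Omega_1}$. Elliptic regularity and the identity $PZ\psi=ZP\psi+[\Delta,Z]\psi$ give

$$\|Z\psi\|_s+\|PZ\psi\|\lesssim s^2\|\psi\|.$$

Apply (26) to $\psi$, and to $Z\psi$ for fields $Z$ tangent to $\partial\Omega_1$. This gives $\|\partial_\nu\psi\|_{H^k(\Gamma)}\lesssim s^{1+k}\|\psi\|$ for $k=0,1$, and hence for $k=\frac12$ by interpolation.

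Now choose $Z$ equal to the outer normal of $\Omega_1$ on $\Gamma$, and zero near $\partial\Omega_1\setminus\Gamma$. Define $\varphi\in V$ to be $Z\psi$ on $\Omega_1$, and the extension (27) of $\partial_\nu\psi$ on $\Omega_2$. Then $\|\varphi\|_{s,\Omega_2}\lesssim s^{3/2}\|\psi\|$. Using (28) and $B(v_1,\varphi)=-\int_{\Omega_1}v_1\overline{P\varphi}$, we get

$$|B(\psi,\varphi)|\le|B(v,\varphi)|+|B(\ell,\varphi)|+|B(v_1,\varphi)|\lesssim\delta^{-1}Ms^2\|\psi\|.$$

For a sufficiently small fixed $\delta$, Green's formula and (Obs) give

$$\operatorname{Re}B(\psi,\varphi)=\|\partial_\nu\psi\|^2_{L^2(\Gamma)}-\operatorname{Re}\int_{\Omega_1}P\psi\,\overline{Z\psi}\ \gtrsim\ s^2\|\psi\|^2.$$

Thus $\|\psi\|\lesssim M$ and $\|v\|_s\lesssim sM$. Since $isp=\nabla v+F_1$, it follows that

$$\|x\|\lesssim M\le\|F\|+\sqrt{s\|x\|\|F\|}.$$

Therefore $\|(is-A)^{-1}\|\lesssim s$, and [BT] gives $m(t)\lesssim t^{-1}$.

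### 5.3 Higher dimensions: lower bound

Here (Obs) is not needed. Put $n_j=s_j^{-1}\partial_\nu\psi_j|_\Gamma$, and take $s=s_j$ and $F=(0,\psi_j)$. Testing (19) with $\psi_j$, extended by zero, gives $\int_\Gamma wn_j=i$. The trace theorem and (21) then imply

$$\|(is_j-A)^{-1}\|\ge\|q\|^2\gtrsim\|n_j\|_{H^{-1/2}(\Gamma)}^{-2}.\tag{29}$$

We find a small $n_j$ by averaging. For each integer $k\ge1$, estimate (26) gives

$$\Big\|\sum_{k\le s_j<k+1}c_jn_j\Big\|^2_{L^2(\Gamma)}\lesssim\sum|c_j|^2.$$

This is the boundary quasi-orthogonality of [BH]. By duality,

$$\sum_{k\le s_j<k+1}|\langle n_j,h\rangle|^2\lesssim\|h\|_{L^2(\Gamma)}^2.$$

Let $(h_l)$ be an orthonormal eigenbasis of $1-\Delta_\Gamma$, with eigenvalues $\omega_l^2$. Then $\|n_j\|^2_{H^{-1/2}}=\sum_l\omega_l^{-1}|\langle n_j,h_l\rangle|^2$. For large $\lambda$ put $I_\lambda=\{j:\lambda\le s_j\le2\lambda\}$. Splitting the sum at $\omega_l=\lambda$ gives

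$$\sum_{j\in I_\lambda}\|n_j\|^2_{H^{-1/2}}\lesssim\lambda\sum_{\omega_l\le\lambda}\omega_l^{-1}+\lambda^{-1}\#I_\lambda.$$

By Weyl's law, $\#I_\lambda\asymp\lambda^d$ and $\omega_l\asymp l^{1/(d-1)}$. The sum over $l$ is therefore $O(\lambda^{d-2})$ if $d\ge3$, and $O(\log\lambda)$ if $d=2$. By (29), some $j\in I_\lambda$ satisfies

$$\|(is_j-A)^{-1}\|\gtrsim\begin{cases}\lambda,&d\ge3,\\ \lambda/\log\lambda,&d=2.\end{cases}$$

Apply (22) with $\lambda=Ct$ or $\lambda=Ct\log t$ respectively, where $C$ is large. Theorem 2 is proved. ∎
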